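\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\sG{{\cal G}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\diam{{\rm diam}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large \bf A short proof of the boundary Harnack principle
for subordinate killed Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y^D$ be the process obtained by killing a Brownian motion when it leaves
a domain $D\subset\R^d$ and then changing time by an independent subordinator.
Kim, Song and Vondra\v{c}ek proved a scale invariant boundary Harnack principle
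for $Y^D$ in $C^{1,1}$ domains, with the distance to the boundary as the decay
rate. We give a short proof of their theorem. We stop $Y^D$ when the
subordinator jumps over a Brownian exit time, and so express a harmonic function
of $Y^D$ as an average over the exit time and exit position of Brownian motion.
The theorem then follows from one inequality for the overshoot density and
classical heat kernel bounds. The proof needs neither Green function and jumping
kernel estimates, nor a Carleson estimate, nor the box method. It uses three of
the seven original assumptions on the subordinator, and it applies to every
$C^{1,1}$ domain in every dimension.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $D$ be a domain in $\R^d$, $d\ge1$. We write $W=(W_t,\P_x)$ for the Brownian
motion generated by $\Delta$, and $W^D$ for the process that follows $W$ until it
leaves $D$ and is then sent to a cemetery point. If $S$ is a subordinator with
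Laplace exponent $\phi$, independent of $W$, then $Y^D_t:=W^D_{S_t}$ is the
subordinate killed Brownian motion. Its generator is $-\phi(-\Delta|_D)$. For
$\phi(\lambda)=\lambda^\alpha$ this is the spectral fractional Laplacian.

The scale invariant Harnack inequality (HI) and boundary Harnack principle (BHP)
for $Y^D$ are due to Kim, Song and Vondra\v{c}ek \cite{KSV19}. Their proof of the
BHP has four stages, carried out in \cite[Sections 3--6]{KSV19}. The first is
the HI, obtained by the method of Kim and Mimica \cite{KM}. The others are sharp
estimates of the Green function and the jumping kernel, a Carleson estimate, and
estimates of exit distributions involving the box method of Bass and Burdzy
\cite{BB}. Carleson estimates and box arguments have remained the basic tools in
later work on related processes, see \cite{KSV20, CKSV24, CKSV26}. The general
results of \cite{BKK, CW} do not apply at $\partial D$, where the decay of the
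jumping kernel of $Y^D$ violates their comparability assumptions.

For fractional powers there is also an analytic approach to Harnack
inequalities, through an extension problem and the theory of degenerate elliptic
equations, see \cite{CS, SZ}. An extension problem is available for complete
Bernstein functions as well \cite{KwM}. We do not know of a proof of the BHP
along these lines in the generality of \cite{KSV19}.

The purpose of this paper is to derive the main result of \cite{KSV19} directly
from properties of Brownian motion. Write
$$
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt).
$$
Our standing hypotheses are the first three assumptions of \cite{KSV19}, which
go back to \cite{KM}.
\begin{itemize}
\item[{\bf (A1)}] There is a decreasing function $u$ such that
$\int_0^\infty\P(S_a\in dt)\,da=u(t)\,dt$.
\item[{\bf (A2)}] The measure $\mu$ has infinite mass, $\mu(dt)=\mu(t)\,dt$ with
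$\mu(t)$ decreasing, and there is $c>0$ with $\mu(t)\le c\,\mu(t+1)$ for $t>1$.
\item[{\bf (A3)}] For some $\sigma>0$ and $\delta\in(0,1]$, we have
$\phi'(\lambda t)\le\sigma t^{-\delta}\phi'(\lambda)$ whenever $\lambda,t\ge1$.
\end{itemize}
Letting $t\to\infty$ in {\bf (A3)} gives $b=0$. Stable, relativistic stable,
geometric stable and gamma subordinators all satisfy these hypotheses.

A domain $D$ is called $C^{1,1}$ with characteristics $(R,\Lambda)$ if each
$Q\in\partial D$ is the origin of an orthonormal coordinate system $CS_Q$ in which
$$
D\cap B(Q,R)=\{y=(\wt y,y_d)\in B(0,R):\ y_d>\varphi_Q(\wt y)\}.
$$
Here $\varphi_Q:\R^{d-1}\to\R$ and its gradient vanish at the origin, and
$\nabla\varphi_Q$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz. For $d=1$ this
means that $D$ is an interval of length at least $R$. For an open set $U$, we put
$\delta_U(x):={\rm dist}(x,\partial U)$, and we let $\tau^W_U$ and $\tau^Y_U$ be
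the first exit times of $W$ and $Y^D$ from $U$.

\begin{defn}\label{d:harm}\rm
Let $V\subset D$ be open. A Borel function $f:D\to[0,\infty)$, taken to be zero
at the cemetery, is \emph{harmonic} in $V$ with respect to $Y^D$ if
$f(x)=\E_x[f(Y^D(\tau^Y_U))]$ whenever $U$ is bounded and open,
$\overline U\subset V$ and $x\in U$.
\end{defn}

\begin{thm}\label{t:main}
Assume {\bf (A1)}--{\bf (A3)}, and let $D\subset\R^d$ be a $C^{1,1}$ domain with
characteristics $(R,\Lambda)$. There is $C=C(d,\Lambda,R,\phi)>0$ with the
following property. If $Q\in\partial D$, $0<r\le R$, and $f:D\to[0,\infty)$ is
harmonic in $D\cap B(Q,r)$ with respect to $Y^D$ and vanishes continuously on
$\partial D\cap B(Q,r)$, then
\begin{equation}\label{e:bhp}
\frac{f(x)}{\delta_D(x)}\le C\,\frac{f(y)}{\delta_D(y)},
\qquad x,y\in D\cap B(Q,r/2).
\end{equation}
\end{thm}

This contains \cite[Theorem 1.2]{KSV19}, with the same dependence of the
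constant. In that theorem $D$ is bounded, or $d\ge3$ and $D$ belongs to one of two
classes of unbounded domains. Four further assumptions {\bf (A4)}--{\bf (A7)} are
imposed there to treat $d=2$, unbounded $D$, and $\delta\le1/2$. These
restrictions are not needed here. We do not consider the other BHP of that paper,
\cite[Theorem 1.3]{KSV19}, which concerns open sets in the interior of $D$.

We now describe the proof. Take a small smooth domain $V\subset D$ that shares a
piece of its boundary with $D$, and let $\tau=\tau^W_V$. Rather than stopping
$Y^D$ when it leaves $V$, we stop it at the time $T$ when $S$ jumps over the
level $\tau$. Since $T\le\tau^Y_V$, harmonicity gives
$$
f(x)=\E_x[H(\tau,W_\tau)],\qquad H(t,z)=\int_0^\infty k(t,s)\,P^D_sf(z)\,ds,
$$
where $k(t,\cdot)$ is the density of the overshoot of $S$ over $t$, and $P^D_s$
is the semigroup of $W^D$. All the non-local information is contained in $H$, and
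we never estimate its size. We use only that $H$ vanishes on $\partial D$ and
that $t^3H(t,z)$ is increasing in $t$, up to a constant, on bounded intervals. The
second property lets us postpone an early Brownian exit at a polynomial cost,
which is absorbed by the Gaussian factor in the heat kernel. For late exits, the
starting point matters only through its distance to the boundary.

The time $T$ is not new. It is the lifetime of $Y^V$. Song and Vondra\v{c}ek
\cite{SV08} used it to obtain a subordinate killed process from a killed
subordinate one by killing at a terminal time, and to go back by resurrection;
see also He and Ying \cite{HY}. Their construction is the closest antecedent of
the formula above, which is optional stopping at that time. It also enters
\cite{KSV19}, mainly to compare Green functions and killing measures. Our
contribution is to compare the values of $f$ through this formula and a shift in
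time. The bounds on $u$ and $\mu$ that control $k$ are those of \cite{KM}, and we
reprove the part we need.

Beyond textbook material, we quote two results: the law of the first passage of
a subordinator, and the Dirichlet heat kernel bounds for Brownian motion. The
latter are needed only for a ball and an annulus. No result of \cite{KSV19} is
used. Taking $V$ to be a ball, we also obtain the HI in an arbitrary domain,
without the conditions {\bf (B1)}--{\bf (B2)} of \cite[Theorem 3.1]{KSV19}.

Organization of the paper: Section \ref{s:prelim} contains the two quoted results
and the consequences we draw from them. The mean value formula is proved in
Section \ref{s:mvf}. In Section \ref{s:hi} we deduce a local comparison, valid up
to the boundary, and with it the HI. Section \ref{s:bhp} completes the proof of
Theorem \ref{t:main} by a covering argument.

Notation: The letters $C,c,c_1,c_2,\dots$ stand for positive finite constants,
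numbered afresh in each proof. We write $f\asymp g$ if $f/g$ lies between two
such constants. The words increasing and decreasing are meant in the weak sense.
Assumptions {\bf (A1)}--{\bf (A3)} are in force throughout.

\section{Preliminaries}\label{s:prelim}

We begin with the subordinator. For $t>0$ let $T(t):=\inf\{a\ge0:S_a>t\}$. Since
$S$ has no drift, \cite[Chapter III, Proposition 2 and Theorem 4]{Be} state that
$S_{T(t)}>t$ almost surely and that
$$
\P(S_{T(t)-}\in dv,\ S_{T(t)}\in dw)=u(v)\,\mu(w-v)\,dv\,dw,
\qquad 0\le v\le t<w.
$$
Thus, for each $t>0$,
\begin{equation}\label{e:jump}
\P(S_{T(t)-}<t<S_{T(t)})=1,
\end{equation}
and the overshoot $S_{T(t)}-t$ has the probability density
\begin{equation}\label{e:k}
k(t,s):=\int_0^tu(t-a)\mu(s+a)\,da
=t\int_0^1u((1-\theta)t)\,\mu(s+\theta t)\,d\theta,\qquad s>0.
\end{equation}

Both $u$ and $\mu$ are strictly positive on $(0,\infty)$. For $u$ this holds
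because it is decreasing, locally integrable on $[0,\infty)$, and has infinite
integral. Suppose that $t_0:=\sup\{t:\mu(t)>0\}$ were finite. Integrating
\eqref{e:k} in $s$ gives $\int_0^{t_0}u(t-a)\mu((a,\infty))\,da=1$ for $t\ge t_0$.
Comparing $t=t_0$ with $t=2t_0$, we get $u(t_0-a)=u(2t_0-a)\le u(t_0)$ for almost
every $a\in(0,t_0)$. So $u$ is bounded, and its Laplace transform satisfies
$1/\phi(\lambda)\le c/\lambda$. This contradicts $b=0$.

The next lemma is the only estimate on the subordinator that we use.

\begin{lemma}\label{l:k}
For every $M>0$ there is $C=C(\phi,M)$ such that
$$
k(t,s)\le C\,(t'/t)^3\,k(t',s),\qquad 0<t\le t'\le M,\ s>0.
$$
\end{lemma}

\pf Let $w$ be either $u$ or $\mu$. We first show that
\begin{equation}\label{e:w}
w(t)\le c_1(t'/t)^2\,w(t'),\qquad 0<t\le t'\le M+1,
\end{equation}
cf.~\cite[Propositions 3.3 and 3.4]{KM}. The function
$F(t):=\int_0^\infty e^{-a/t}a\,w(a)\,da$ is increasing. It equals $\phi'(1/t)$
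if $w=\mu$, and $\phi'(1/t)/\phi(1/t)^2$ if $w=u$. In both cases {\bf (A3)} gives
$F(\eps t)\le\sigma\eps^\delta F(t)$ for $\eps,t\in(0,1]$. Fix $\eps\in(0,1)$ with
$e\sigma\eps^\delta\le1/2$. Splitting the integral at $\eps t$, we obtain
$$
F(t)\le eF(\eps t)+t^2w(\eps t)\le\tfrac12F(t)+t^2w(\eps t),\qquad 0<t\le1.
$$
Hence $F(\eps t)\le F(t)\le2t^2w(\eps t)$ for $t\le 1$. Integrating over $(0,t)$
only, we also have $F(t)\ge t^2w(t)/(2e)$. Therefore $t^2w(t)\asymp F(t)$ on
$(0,\eps]$, and by positivity and monotonicity of $w$ also on $(0,M+1]$. This
proves \eqref{e:w}.

Now let $0<t\le t'\le M$ and $0<\theta<1$. Then
$$
u((1-\theta)t)\le c_1(t'/t)^2u((1-\theta)t'),\qquad
\mu(s+\theta t)\le c_2(t'/t)^2\mu(s+\theta t').
$$
The first inequality is \eqref{e:w}. For $s\le1$ the second one follows from
\eqref{e:w} and $(s+\theta t')/(s+\theta t)\le t'/t$. For $s>1$ it follows from
$\mu(s)\le c^{\lceil M\rceil}\mu(s+M)$, a consequence of {\bf (A2)}. Inserting
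the two inequalities in \eqref{e:k} proves the lemma. \qed

We will twice use the following remark on chains. Let $K\subset\R^d$ be connected
with $\diam(K)\le ma$, where $m,a>0$. There is $N=N(d,m)\ge3$ such that any two
points of $K$ are the ends of a sequence
\begin{equation}\label{e:chain}
v_1,\dots,v_N\in K\quad\text{with}\quad |v_i-v_{i+1}|<a,\quad 1\le i<N.
\end{equation}
Indeed, some finite sequence of this kind exists by connectedness. In a shortest
one the points with odd indices are at least $a$ apart, which bounds the length.
We then repeat points to make the length exactly $N$.

We turn to Brownian motion. Let $p^V(t,x,w)$ be the transition density of $W^V$.
For every bounded $C^{1,1}$ domain $V$ there is $c=c(V)\ge1$ such that
\begin{equation}\label{e:hk}
c^{-1}t^{-d/2}e^{-c|x-w|^2/t}\le
\frac{p^V(t,x,w)}{\big(1\wedge\frac{\delta_V(x)}{\sqrt t}\big)
\big(1\wedge\frac{\delta_V(w)}{\sqrt t}\big)}
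\le c\,t^{-d/2}e^{-|x-w|^2/(ct)}
\end{equation}
for $0<t\le1$ and $x,w\in V$. These are the estimates of Davies \cite{Da} and
Zhang \cite{Zh}; see also \cite{Ch}, and \cite[Section 1]{CKSV21} for this form
of the statement in all dimensions. The following consequence is well known. We
include a proof to make the dependence of the constant explicit.

\begin{lemma}\label{l:hk}
Let $V$ be a $C^{1,1}$ domain with characteristics $(R_0,\Lambda_0)$ and
$\diam(V)\le1$. There is $C=C(d,R_0,\Lambda_0)$ such that for $x,w\in V$,
\begin{align}
p^V(t,x,w)&\le C\,\delta_V(x)\delta_V(w)\,t^{-d/2-1}e^{-|x-w|^2/(Ct)},
&&0<t\le2,\label{e:up}\\
p^V(t,x,w)&\ge C^{-1}\delta_V(x)\delta_V(w),&&1\le t\le3.\label{e:low}
\end{align}
\end{lemma}

\pf Choose $\eta=\eta(R_0,\Lambda_0)\in(0,1)$ such that $V$ satisfies the
interior and exterior ball conditions with radius $2\eta$. Using an exterior ball
at the boundary point nearest to $x$, we place $V$ inside an annulus $A$ with
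radii $\eta$ and $2$ (one of its two components if $d=1$) such that
$\delta_A(x)\le\delta_V(x)$. By \eqref{e:hk} for $A$,
$$
p^V(t,x,w)\le c_1\delta_V(x)\,t^{-(d+1)/2}e^{-|x-w|^2/(c_1t)},\qquad 0<t\le1.
$$
Applying this to both factors in
$p^V(t,x,w)=\int_Vp^V(t/2,x,\xi)\,p^V(t/2,w,\xi)\,d\xi$ gives \eqref{e:up}.

Put $\pi(x)=x$ if $\delta_V(x)\ge\eta$. Otherwise let $\pi(x)$ be the point at
depth $\eta$ on the inner normal at the boundary point nearest to $x$. The map
$\pi$ is continuous, so $\pi(V)$ is connected. Join $\pi(x)$ to $\pi(w)$ in
$\pi(V)$ as in \eqref{e:chain}, with $a=\eta$. The balls $B_i=B(v_i,\eta)$ lie in
$V$, and
$$
\delta_{B_1}(x)\ge\eta\,\delta_V(x),\qquad \delta_{B_N}(w)\ge\eta\,\delta_V(w),
\qquad \int_{B_i\cap B_{i+1}}\delta_{B_i}(\xi)\delta_{B_{i+1}}(\xi)\,d\xi\ge c_2.
$$
By \eqref{e:hk} for a ball of radius $\eta$, we have
$p^V(t/N,\xi,\xi')\ge c_3\delta_{B_i}(\xi)\delta_{B_i}(\xi')$ for
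$\xi,\xi'\in B_i$ and $1\le t\le3$. The semigroup property with $N$ steps now
gives \eqref{e:low}. \qed

\section{Mean value formula}\label{s:mvf}

In this section $D$ is an arbitrary domain and $B$ is an open ball. We fix a
function $f:D\to[0,\infty)$ that is harmonic in $D\cap B$ with respect to $Y^D$
and vanishes continuously on $\partial D\cap B$. The last set may be empty. Let
$P^D_sf(z):=\E_z[f(W^D_s)]$ for $z\in D$, and $P^D_sf(z):=0$ for $z\notin D$.
Define
\begin{equation}\label{e:H}
H(t,z):=\int_0^\infty k(t,s)\,P^D_sf(z)\,ds\in[0,\infty],
\qquad t>0,\ z\in\R^d.
\end{equation}

\begin{prop}\label{p:mvf}
Let $V\subset D$ be an open set with $\overline V\subset B$, and let
$\tau=\tau^W_V$. Then
$$
f(x)=\E_x[H(\tau,W_\tau)],\qquad x\in V.
$$
\end{prop}

\pf Write $Y=Y^D$ and $T=T(\tau)$. We have $0<\tau<\infty$ almost surely, and
$\tau$ is independent of $S$. Hence $S_{T-}<\tau<S_T$ almost surely, by
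\eqref{e:jump}.

Since $T$ is not defined in terms of the path of $Y$, we first check the Markov
property at $T$. Put
$$
\sG:=\sigma(T,\,S_{\cdot\wedge T},\,W_{\cdot\wedge S_T}),\qquad
S':=S_{T+\cdot}-S_T,\qquad W':=W_{S_T+\cdot}-W_{S_T}.
$$
Given $W$, the time $T$ is a stopping time of $S$. So $S'$ is a copy of $S$
independent of $(W,T,S_{\cdot\wedge T})$, and hence of $\sG\vee\sigma(W')$. Given
$S$, both $T$ and $S_T$ are Borel functions of $\tau$, and $S_T\ge\tau$. So $S_T$
is a stopping time of $W$, and $W'$ is a Brownian motion independent of $\sG$.
Thus $\sG$, $S'$ and $W'$ are independent. It follows that, given $\sG$, the
process $Y_{T+\cdot}$ is a copy of $Y$ started at $Y_T$.

Let $V_n:=\{z\in V:\delta_D(z)>1/n\}$, with $n$ so large that $x\in V_n$, and let
$T_n:=\tau^Y_{V_n}$. Since $\overline{V_n}\subset D\cap B$, we have
$f(z)=\E_z[f(Y_{T_n})]$ for $z\in V_n$. The event $\{T\le T_n\}$ belongs to $\sG$.
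On this event, either $Y_T\notin V_n$ and $T_n=T$, or $Y_T\in V_n$ and the Markov
property gives $\E_x[f(Y_{T_n})\,|\,\sG]=f(Y_T)$. Therefore
\begin{equation}\label{e:stop}
f(x)=\E_x[f(Y_T);\,T\le T_n]+\E_x[f(Y_{T_n});\,T_n<T].
\end{equation}

Before time $T$ the process $Y$ stays in $W([0,S_{T-}])$, which is a compact
subset of $V$. This has two consequences. First, the events $\{T\le T_n\}$
increase to an event of probability one. Second, $Y_{T_n}\in V\setminus V_n$ on
$\{T_n<T\}$, so the last term in \eqref{e:stop} is at most
$\sup_{V\setminus V_n}f$, with $\sup\emptyset=0$. This supremum tends to zero,
because $\overline V$ is a compact subset of $B$ and $f$ vanishes continuously on
$\partial D\cap B$. By monotone convergence, $f(x)=\E_x[f(Y_T)]$.

Finally, given $W$, the overshoot $S_T-\tau$ has density $k(\tau,\cdot)$. Using
this and then the strong Markov property of $W$ at $\tau$, we get
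$$
f(x)=\E_x[f(W^D_{S_T})]=\int_0^\infty\E_x[k(\tau,s)f(W^D_{\tau+s})]\,ds
=\E_x[H(\tau,W_\tau)].
$$
\qed

\section{Harnack inequality}\label{s:hi}

In this section $D$ is again an arbitrary domain. We prove a local comparison,
Proposition \ref{p:local}, which holds up to the boundary of $D$. Its interior
case is the following.

\begin{thm}[Harnack inequality]\label{t:hi}
For every $M>0$ there is $C=C(d,\phi,M)$ with the following property. If
$0<r\le M$, $B(x_0,r)\subset D$, and $f:D\to[0,\infty)$ is harmonic in $B(x_0,r)$
with respect to $Y^D$, then $f(x)\le Cf(y)$ for $x,y\in B(x_0,r/2)$.
\end{thm}

The comparison rests on a lemma about Brownian motion alone.

\begin{lemma}\label{l:shift}
Let $V$ be as in Lemma \ref{l:hk}, and let $\tau=\tau^W_V$, $x\in V$, $\eps>0$ and
$L\ge1$. Suppose that $h:(0,\infty)\times\R^d\to[0,\infty]$ is a Borel function
such that, for $z\in\partial V$,
\begin{itemize}
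\item[(i)] $h(t,z)\le L\,t^{-3}h(t+1,z)$ for $0<t\le1$;
\item[(ii)] $h(\cdot,z)=0$ if $|z-x|\le\eps$.
\end{itemize}
Then, with $C=C(d,R_0,\Lambda_0,\eps)$,
$$
\frac{\E_x[h(\tau,W_\tau)]}{\delta_V(x)}
\le CL\,\frac{\E_y[h(\tau,W_\tau)]}{\delta_V(y)},\qquad y\in V.
$$
\end{lemma}

\pf Put $q:=\delta_V(x)/\delta_V(y)$. The function
$t^{-d/2-4}e^{-\eps^2/(Ct)}$ is bounded, so Lemma \ref{l:hk} gives, for $w\in V$,
\begin{align}
p^V(1,x,w)&\le cq\,p^V(1,y,w),\label{e:late}\\
t^{-3}p^V(t,x,w)&\le cq\,p^V(t+1,y,w)
\quad\text{if }0<t\le2\text{ and }|w-x|>\eps.\label{e:early}
\end{align}
By the Markov property at time $1$ and \eqref{e:late},
\begin{equation}\label{e:late2}
\E_x[h(\tau,W_\tau);\,\tau>1]=\int_Vp^V(1,x,w)\,\E_w[h(1+\tau,W_\tau)]\,dw
\le cq\,\E_y[h(\tau,W_\tau)].
\end{equation}

To treat $\{\tau\le1\}$, we transfer \eqref{e:early} to the exit distribution.
Let $\psi$ be continuous with compact support in $(0,\infty)\times\R^d$, and let
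$v\in V$. By continuity of the paths, bounded convergence and the Markov property,
\begin{align*}
\E_v[\psi(\tau,W_\tau)]
&=\lim_{a\downarrow0}\frac1a\,\E_v\int_0^\infty\psi(t,W_t)\1_{\{t<\tau\le t+a\}}\,dt\\
&=\lim_{a\downarrow0}\frac1a\int_0^\infty\!\!\int_V\psi(t,w)\,p^V(t,v,w)\,
\P_w(\tau\le a)\,dw\,dt.
\end{align*}
Suppose in addition that $\psi\ge0$ is supported in the open set
$\Omega:=(1,3)\times\{w:|w-x|>\eps\}$. Apply the formula to $t^{-3}\psi(t+1,w)$
with $v=x$, and to $\psi$ with $v=y$. By \eqref{e:early},
$$
\E_x[\tau^{-3}\psi(\tau+1,W_\tau)]\le cq\,\E_y[\psi(\tau,W_\tau)].
$$
This is an inequality between two Radon measures on $\Omega$, so it holds for
every non-negative Borel function $\psi$ vanishing outside $\Omega$. Taking
$\psi=h\1_\Omega$ and using (i) and (ii), we obtain
$$
\E_x[h(\tau,W_\tau);\,\tau\le1]\le L\,\E_x[\tau^{-3}h(\tau+1,W_\tau);\,\tau\le1]
\le cLq\,\E_y[h(\tau,W_\tau)].
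$$
Adding this to \eqref{e:late2} proves the lemma. \qed

\begin{prop}\label{p:local}
Let $f$ and $V$ be as in Proposition \ref{p:mvf}. Suppose that, for some
$\rho\in(0,M]$, the set $\rho^{-1}V$ is a $C^{1,1}$ domain with characteristics
$(R_0,\Lambda_0)$ and diameter at most $1$. If $\eps>0$, $x\in V$ and
$D\cap\overline{B(x,\eps\rho)}\subset V$, then
$$
\frac{f(x)}{\delta_V(x)}\le C\,\frac{f(y)}{\delta_V(y)},\qquad y\in V,
$$
where $C=C(d,\phi,M,R_0,\Lambda_0,\eps)$.
\end{prop}

\pf Let $h(t,z):=H(\rho^2t,\rho z)$. By Proposition \ref{p:mvf} and Brownian
scaling, it suffices to verify the hypotheses of Lemma \ref{l:shift} for $h$, the
domain $\rho^{-1}V$ and the point $\rho^{-1}x$. By \eqref{e:H} and Lemma
\ref{l:k}, applied with $2M^2$ in place of $M$,
$$
h(t,z)\le c\,\Big(\frac{t+1}{t}\Big)^3h(t+1,z)\le8c\,t^{-3}h(t+1,z),
\qquad 0<t\le1.
$$
This is (i). If $z\in\partial V$ and $|z-x|\le\eps\rho$, then $z\notin V$, and so
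$z\notin D$. Hence $H(\cdot,z)=0$, which gives (ii). \qed

\noindent{\bf Proof of Theorem \ref{t:hi}.}
Apply Proposition \ref{p:local} with $B=B(x_0,r)$, $V=B(x_0,3r/4)$, $\rho=3r/2$
and $\eps=1/6$, and note that $r/4\le\delta_V\le3r/4$ on $B(x_0,r/2)$. \qed

\section{Boundary Harnack principle in $C^{1,1}$ domains}\label{s:bhp}

From now on $D$ is a $C^{1,1}$ domain with characteristics $(R,\Lambda)$. We need
two geometric facts. The first is a standard localization,
cf.~\cite[Lemma 2.2]{So}. The second justifies the chain argument for all
$r\le R$. Put $\ell:=1+\Lambda$ and $\kappa:=1/(4\ell^2)$.

\begin{lemma}\label{l:V}
For $z\in\partial D$ and $0<\rho\le R$ there is a domain $V$ such that
$$
D\cap B(z,\kappa\rho)\subset V\subset D\cap B(z,\rho/2)
$$
and $\rho^{-1}V$ is $C^{1,1}$ with characteristics depending only on $d$, $R$ and
$\Lambda$.
\end{lemma}

\pf Fix a smooth convex domain $V_0$, depending only on $d$, with
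$$
\{y\in B(0,1/4):y_d>0\}\subset V_0\subset\{y\in B(0,1/2):y_d>0\}.
$$
In $CS_z$ let $\Phi(y):=(\wt y,y_d+\varphi_z(\wt y))$ and
$V:=\Phi(\rho\ell^{-1}V_0)$. Both $\Phi$ and $\Phi^{-1}$ fix the origin and are
$\ell$-Lipschitz, which gives the two inclusions. The set $\rho^{-1}V$ is the
image of the fixed smooth domain $\ell^{-1}V_0$ under
$y\mapsto\rho^{-1}\Phi(\rho y)$. The derivatives of this map and of its inverse
are bounded by $\ell$ and are $\Lambda R$-Lipschitz. This gives the last
assertion. \qed

\begin{lemma}\label{l:conn}
For $Q\in\partial D$ and $0<r\le R$, the set
$K:=\overline D\cap\overline{B(Q,r/2)}$ is connected.
\end{lemma}

\pf Suppose that $K$ is the union of disjoint non-empty compact sets $K_1\ni Q$
and $K_2$. Let $P$ be a point of $K_2$ nearest to $Q$. Then $P\ne Q$, and $P$ is
a local minimum point of $|\cdot-Q|$ on $\overline D$. Hence $P\in\partial D$ and
$Q-P$ is normal to $\partial D$ at $P$, that is, $Q=(\wt0,Q_d)$ in $CS_P$. But
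$Q\in\partial D\cap B(P,R)$, so $Q_d=\varphi_P(\wt0)=0$. Thus $Q=P$, a
contradiction. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.}
Let $g:=f/\delta_D$, $\rho:=r/2$ and $a:=\kappa\rho/8\le r/64$, and let $K$ be as
in Lemma \ref{l:conn}. We claim that there is $c=c(d,\Lambda,R,\phi)$ such that,
for every $v\in K$,
\begin{equation}\label{e:claim}
g(x)\le c\,g(y),\qquad x,y\in D\cap B(v,a).
\end{equation}

If $\delta_D(v)\ge2a$, then $B(v,2a)\subset D\cap B(Q,r)$ and
$\delta_D(y)\le3\delta_D(x)$. So \eqref{e:claim} follows from Theorem \ref{t:hi}.

If $\delta_D(v)<2a$, choose $z\in\partial D$ with $|z-v|<2a$, and let $V$ be the
domain from Lemma \ref{l:V}. Then
$$
D\cap B(z,8a)\subset V\qquad\text{and}\qquad
\overline V\subset\overline{B(z,r/4)}\subset B(Q,r).
$$
Since $|x-z|<3a$, we have $D\cap\overline{B(x,4a)}\subset V$ and
$\delta_D(x)<3a$. In particular $\delta_V(x)=\delta_D(x)$, and in the same way
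$\delta_V(y)=\delta_D(y)$. Now \eqref{e:claim} follows from Proposition
\ref{p:local} with $B=B(Q,r)$, $M=R$ and $\eps=\kappa/2$.

Finally, let $x,y\in D\cap B(Q,r/2)$. By Lemma \ref{l:conn} we can join $x=v_1$
to $y=v_N$ in $K$ as in \eqref{e:chain}. Here $N=N(d,\Lambda)$, because
$\diam(K)\le r=16a/\kappa$. The open set $B(v_i,a)\cap B(v_{i+1},a)$ contains the
point $v_i\in\overline D$, and therefore meets $D$. Applying \eqref{e:claim} at
$v_1,\dots,v_N$ in turn, we get $g(x)\le c^Ng(y)$. This is \eqref{e:bhp}. \qed

\end{document}
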